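\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks,citecolor=red]{hyperref}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\hc}{\mathscr{H}^{d}_{\infty}}
\newcommand{\BS}{B_{\Sigma}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Fav}{Fav}
\DeclareMathOperator{\por}{por}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{thmi}{Theorem I}
\newtheorem*{thmii}{Theorem II}
\newtheorem*{thmiii}{Theorem III}
\numberwithin{equation}{section}

\begin{document}

\title{Tangents, linking, and Hausdorff content}
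\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Azzam proved that a closed subset of $\bR^{d+1}$ with $\sigma$-finite $\cH^{d}$-measure and the two-ball condition has tangents on a set of positive measure, and he asked for an analogue in higher codimension. We prove one in every codimension, under either a linking condition or a lower bound on Urysohn width. The conclusion is also stronger: in every open set, the tangent points have exactly the same Hausdorff content and Hausdorff measure as the whole set. Moreover, they are dense in almost every slice of complementary dimension.

We also characterize the lower content regular sets of $\sigma$-finite measure for which these equalities hold, and we prove a version for metric spaces.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Cs\"ornyei and Wilson \cite{CW14} proved that a simple curve of $\sigma$-finite length has tangents on a set of positive length, and that the corresponding statement for surfaces is false. Tangents are meant here in the classical sense, see Definition \ref{d:tangent}. Azzam \cite[Theorem I]{Azz18} recovered the result for closed sets $\Sigma\subseteq\bR^{d+1}$ with the {\it two-ball condition}, which asks that every ball of radius $r<\diam\Sigma$ centered on $\Sigma$ contain balls of radius $r/C$ from two different components of $\Sigma^{c}$. If such a set has $\sigma$-finite $\cH^{d}$-measure, then its tangent points have positive $\cH^{d}$-measure in every ball centered on it. He asked for an analogue in higher codimension, and suggested a variant of David's generalized Semmes surfaces \cite[p.~107]{Dav88} as the hypothesis.

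We answer this question and determine how large the set of tangent points is. Throughout, $d\geq1$ is an integer and $\Sigma$ is a locally compact separable metric space, for instance a closed subset of $\bR^{n}$ with $n>d$. Its closed balls are denoted $\BS(\xi,r)$.

\begin{definition}\label{d:link}
A set $\Sigma\subseteq\bR^{n}$ satisfies the {\it linking condition} if for each compact $K\subseteq\Sigma$ there are $C\geq1$ and $r_{0}>0$ with the following property. For $\xi\in K$ and $0<r<r_{0}$ there is a Lipschitz map $g:\bS^{n-d-1}\to B(\xi,r)$ whose image $S$ satisfies $\dist(S,\Sigma)\geq r/C$, and at least one of the following holds.
\begin{enumerate}[(a)]
\item The map $g$ is not null-homotopic in $\bR^{n}\setminus\Sigma$.
\item $\Sigma$ cannot be pushed out of $B(\xi,10r)$ without crossing $S$. That is, there is no continuous $H:\bR^{n}\times[0,1]\to\bR^{n}$ such that $H(x,t)=x$ when $t=0$ or $|x-\xi|\geq10r$, $H(\Sigma\times[0,1])\cap S=\emptyset$, and $|H(x,1)-\xi|\geq10r$ for all $x\in\Sigma$.
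\end{enumerate}
\end{definition}

David's surfaces are defined by a condition of this kind with round spheres (see also \cite{Vil19}). We assume neither Ahlfors regularity nor a bound on the Lipschitz constant of $g$. When $n=d+1$, the two-ball condition gives (a), with $S$ the pair of centers.

Our second hypothesis is intrinsic. The {\it Urysohn $(d-1)$-width} $w(K)$ of a metric space $K$ is the infimum of those $s$ for which $K$ has a continuous map to a simplicial complex of dimension at most $d-1$ with all fibers of diameter at most $s$.

\begin{definition}\label{d:width}
$\Sigma$ satisfies the {\it width condition} if for each compact $K\subseteq\Sigma$ there are $C\geq1$ and $r_{0}>0$ so that $w(\BS(\xi,r))\geq r/C$ for $\xi\in K$ and $0<r<r_{0}$. It is {\it lower regular} if the same holds with the inequality $\hc(\BS(\xi,r))\geq r^{d}/C$ instead.
\end{definition}

Every nondegenerate continuum satisfies the width condition with $d=1$, and every quasisymmetric image of $\bS^{d}$ satisfies it in dimension $d$ (Remark \ref{r:examples}).

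Let $\cH^{d}_{\delta}$, $0<\delta\leq\infty$, be the usual approximations to Hausdorff measure, so that $\hc$ is Hausdorff content, and put $\cH^{d}_{0}=\cH^{d}$.

\begin{definition}
A set $A\subseteq\Sigma$ is {\it full} if
\[
\cH^{d}_{\delta}(A\cap U)=\cH^{d}_{\delta}(U)
\]
for all relatively open $U\subseteq\Sigma$ and all $0\leq\delta\leq\infty$.
\end{definition}

\begin{thmi}
Let $1\leq d<n$, let $\Sigma\subseteq\bR^{n}$ satisfy the linking condition or the width condition, and let $T$ be the set of points where $\Sigma$ has a $d$-dimensional tangent. If $\Sigma$ has $\sigma$-finite $\cH^{d}$-measure, then
\begin{enumerate}
\item $T$ is full;
\item for almost every affine $(n-d)$-plane $L$, all isolated points of $\Sigma\cap L$ belong to $T$, and $T\cap L$ is dense in $\Sigma\cap L$.
\end{enumerate}
With no assumption on the measure of $\Sigma$,
\begin{enumerate}
\item[(3)] $\Sigma\setminus N$ is full whenever $N\subseteq\Sigma\setminus T$ has $\sigma$-finite $\cH^{d}$-measure.
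\end{enumerate}
\end{thmi}

Both conditions imply lower regularity, so (1) gives $\hc(T\cap B(\xi,r))\geq cr^{d}$ for small balls centered on $\Sigma$, locally uniformly. It also shows that $T$ has infinite measure in every open set where $\Sigma$ does. Thus Theorem I contains the theorems of Azzam and of Cs\"ornyei and Wilson, and it extends the latter from simple curves to all continua.

Fullness cannot be improved to $\cH^{d}(\Sigma\setminus T)=0$. The set $\bR^{d}\times(\{0\}\cup\{2^{k}:k\in\bZ\})$ has the two-ball condition and $\sigma$-finite measure, but it has no tangent at any point of $\bR^{d}\times\{0\}$.

Part (3) has a consequence for harmonic measure. Recall that $\Omega$ is a {\it corkscrew domain} if every ball of radius $r<\diam\partial\Omega$ centered on $\partial\Omega$ contains a ball of radius $r/C$ in $\Omega$ and another in $\Omega^{c}$.

\begin{corollary}
Let $\Omega\subseteq\bR^{d+1}$ be a bounded connected corkscrew domain with harmonic measure $\omega$. If $N\subseteq\partial\Omega$ is a Borel set of $\sigma$-finite $\cH^{d}$-measure and $\omega(N)=0$, then $\partial\Omega\setminus N$ is full in $\partial\Omega$.
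\end{corollary}

Indeed, $\partial\Omega$ has the two-ball condition, and the interior corkscrews make every tangent point the vertex of a truncated open cone in $\Omega$. On the set of such vertices $\cH^{d}\ll\omega$, by \cite[Theorem III]{AAM19}. Hence $\cH^{d}(N\cap T)=0$, and (3) applies to $N\setminus T$. This deduction follows \cite{Azz18}, where it is shown that $\partial\Omega$ is not $\sigma$-finite if $\dim\omega<d$. That statement is the case where $N$ is the complement of an $\cH^{d}$-null set carrying $\omega$.

For lower regular sets, the topological hypothesis in (1) can be replaced by a necessary and sufficient condition. Recall that a Borel set of $\sigma$-finite $\cH^{d}$-measure splits, uniquely up to null sets, into a (countably) rectifiable part and a purely unrectifiable part. We write $\Fav(K)$ for the average measure of the orthogonal projections of $K$ onto $d$-planes.

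\begin{thmii}
Let $\Sigma\subseteq\bR^{n}$ be lower regular with $\sigma$-finite $\cH^{d}$-measure, and let $R$ be its rectifiable part. The set $T$ of tangent points is full if and only if
\begin{equation}\label{e:R}
\limsup_{r\to0}\frac{\hc(R\cap B(\xi,r))}{r^{d}}>0\quad\mbox{for $\cH^{d}$-a.e. }\xi\in\Sigma\setminus R.
\end{equation}
In particular, $T$ is full if $\Sigma$ is rectifiable, or if
\begin{equation}\label{e:fav}
\limsup_{r\to0}\frac{\Fav(\BS(\xi,r))}{r^{d}}>0\quad\mbox{for $\cH^{d}$-a.e. }\xi\in\Sigma.
\end{equation}
\end{thmii}

It follows that Azzam's conclusion of positive measure persists, in every codimension, even if $C$ and $r_{0}$ depend arbitrarily on the point (Corollary \ref{c:pointwise}).

Finally, no ambient space is needed. Call $\xi\in\Sigma$ a {\it metric tangent point} if the spaces obtained by dividing the metric of $\Sigma$ by $r$, with base point $\xi$, converge as $r\to0$ to a $d$-dimensional normed space in the pointed Gromov--Hausdorff sense.

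\begin{thmiii}
Let $\Sigma$ be a locally compact separable metric space with the width condition. If $N\subseteq\Sigma$ has $\sigma$-finite $\cH^{d}$-measure and contains no metric tangent point, then $\Sigma\setminus N$ is full. In particular, if $\Sigma$ has $\sigma$-finite $\cH^{d}$-measure, its metric tangent points form a full set.
\end{thmiii}

Since \cite{Azz18}, tangent points have been characterized up to null sets by square functions, for example by Villa \cite{Vil17} for lower regular sets and by Fleschler, Tolsa, and Villa \cite{FTV23} in codimension one. These results do not assert that tangent points exist. Villa \cite{Vil19} obtained quantitative rectifiability for topologically stable sets of finite measure, and Badger, Krandel, and Vellis \cite{BKV26} studied tangents to Lipschitz and Sobolev images. In metric spaces, Bate \cite{Bat20} and G.~C.~David and Le Donne \cite{DL18} used topological hypotheses to produce rectifiable subsets of positive measure.

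If $\Sigma$ is lower regular and has locally finite measure, the density theorem shows that almost every point of a rectifiable subset is a tangent point of $\Sigma$. This step fails for $\sigma$-finite sets, since the rest of $\Sigma$ may destroy every tangent on a given piece, as in the example above. Our way around this is a Baire-type argument for content. If the rest of $\Sigma$ destroys the tangents on a compact piece, then it is so large near that piece that the piece can be deleted without changing the content of any open set. Countably many such pieces can then be deleted at once, and almost all of what remains consists of tangent points.

The deletion lemmas (Lemmas \ref{l:density} and \ref{l:baire}) are variants of Falconer's large intersection property \cite{Fal94}. Closely related statements at the critical exponent are due to Eriksson-Bique \cite{EB22} and He \cite{He24}. We need a pointwise hypothesis and exact equality, so we give proofs. For Theorem I(2) we borrow from \cite{CW14} and \cite{Azz18} the use of isolated points of slices and of Fubini's theorem in the direction; under the two-ball condition, (2) can be extracted from Azzam's proof. His construction of cones relies on complementary components, and we replace it by an estimate for projections. The use of Bate's perturbation theorem together with topology in Theorem III follows \cite{Bat20,DL18}.

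\section{Preliminaries}

We write $|x-y|$ for the distance in any metric space and $B(x,r)$ for closed balls in $\bR^{n}$. For $0<\delta\leq\infty$, $\cH^{d}_{\delta}(A)$ is the infimum of $\sum(\diam A_{i})^{d}$ over countable covers of $A$ by sets of diameter at most $\delta$. All the $\cH^{d}_{\delta}$, $0\leq\delta\leq\infty$, have the same null sets. Lebesgue measure in a $d$-plane is denoted $|A|$, and $|A|\leq\hc(A)$. We let $\gamma$ be the invariant probability measure on the Grassmannian $G(n,d)$ and $\pi_{V}$ the orthogonal projection onto $V$, so $\Fav(K)=\int|\pi_{V}K|\,d\gamma(V)$. ``Almost every $(n-d)$-plane'' means $\pi_{V}^{-1}(z)$ for $\gamma$-almost every $V$ and almost every $z\in V$.

For $A\subseteq\Sigma$ and $\xi\in\Sigma$, set
\[
\Theta(A,\xi)=\limsup_{r\to0}r^{-d}\hc(A\cap\BS(\xi,r)).
\]
This is a Borel function of $\xi$, because the supremum over $0<r<1/m$ is lower semicontinuous. For compact $F\subseteq\Sigma$, define the Borel sets
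\begin{align*}
F^{*}&=\{\xi\in F:\Theta(\Sigma\setminus F,\xi)=0\},\\
\por F&=\Big\{\xi\in F:\limsup_{\Sigma\ni\zeta\to\xi}\frac{\dist(\zeta,F)}{|\zeta-\xi|}>0\Big\}.
\end{align*}
If $\xi\in\por F$, there are $\eta\in(0,1)$ and $\zeta_{k}\in\Sigma$ with $0<r_{k}=|\zeta_{k}-\xi|\to0$ and
\begin{equation}\label{e:holes}
\BS(\zeta_{k},\eta r_{k})\subseteq\BS(\xi,2r_{k})\setminus F.
\end{equation}
Consequently,
\begin{equation}\label{e:star}
F^{*}\cap\por F=\emptyset\quad\mbox{if $\Sigma$ is lower regular.}
\end{equation}

The goal of this section is Lemma \ref{l:delete}, which is used for all three theorems.

\begin{lemma}\label{l:density}
If $A\subseteq\Sigma$ and $\Theta(A,\xi)>0$ for $\cH^{d}$-almost every $\xi\in\Sigma\setminus A$, then $A$ is full.
\end{lemma}

\begin{proof}
Let $U$ be open and let $\{E_{i}\}$ be a cover of $A\cap U$ by nonempty closed sets whose diameters $s_{i}$ satisfy $\sum s_{i}^{d}<\infty$. We claim that the $E_{i}$ cover almost all of $U$. This gives $\cH^{d}_{\delta}(U)\leq\cH^{d}_{\delta}(A\cap U)$ for all $\delta>0$, and then for $\delta=0$.

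Since $U\setminus\bigcup E_{i}$ is disjoint from $A$, it is enough to show for each $t>0$ that
\[
Z=\Big\{\xi\in U\setminus\bigcup E_{i}:\Theta(A,\xi)>t\Big\}
\]
is null. Fix $m$, let $E_{i}'=\{x:\dist(x,E_{i})\leq s_{i}\}$, and put $Z_{m}=Z\setminus\bigcup_{i>m}E_{i}'$. For $\xi\in Z_{m}$, choose $r_{\xi}\in(0,1)$ so that $\BS(\xi,r_{\xi})$ lies in $U$, misses $E_{1},\dots,E_{m}$, and satisfies $\hc(A\cap\BS(\xi,r_{\xi}))>tr_{\xi}^{d}$. If $E_{i}$ meets this ball, then $i>m$ and $s_{i}<\dist(\xi,E_{i})\leq r_{\xi}$, so $E_{i}\subseteq\BS(\xi,2r_{\xi})$. Hence
\[
tr_{\xi}^{d}\leq\sum_{i>m,\ E_{i}\subseteq\BS(\xi,2r_{\xi})}s_{i}^{d}.
\]
By the $5r$-covering lemma, there are disjoint balls $\BS(\xi_{j},2r_{\xi_{j}})$ such that the balls $\BS(\xi_{j},10r_{\xi_{j}})$ cover $Z_{m}$. Therefore
\[
\hc(Z)\leq\sum_{i>m}(3s_{i})^{d}+\sum_{j}(20r_{\xi_{j}})^{d}\leq\Big(3^{d}+\frac{20^{d}}{t}\Big)\sum_{i>m}s_{i}^{d},
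\]
which tends to zero as $m\to\infty$.
\end{proof}

The next statement is Davies' increasing sets lemma \cite{Dvs70}. We recall the proof.

\begin{lemma}\label{l:davies}
If $A_{1}\subseteq A_{2}\subseteq\cdots$ are subsets of a compact metric space, then $\hc(\bigcup A_{k})=\lim\hc(A_{k})$.
\end{lemma}

\begin{proof}
Let $a$ be the limit. Cover all but countably many points of $A_{k}$ by nonempty compact sets $E_{k,1},E_{k,2},\dots$ of nonincreasing diameter with $\sum_{i}(\diam E_{k,i})^{d}\leq a+1/k$. Along a subsequence, $E_{k,i}\to E_{i}$ in the Hausdorff metric for every $i$, and $b:=\sum(\diam E_{i})^{d}\leq a$. Choose open sets $G_{i}\supseteq E_{i}$ with $\sum(\diam G_{i})^{d}\leq b+\ve$, and let $G=\bigcup G_{i}$.

Fix $m$ and $l$. For large $k$ in the subsequence, $E_{k,i}\subseteq G_{i}$ for all $i\leq l$. Thus the sets $E_{k,i}$ with $i>l$ cover $A_{m}\setminus G$ up to a countable set, and their diameters are at most $\delta_{l}=((a+1)/l)^{1/d}$. It follows that
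\[
\cH^{d}_{\delta_{l}}(A_{m}\setminus G)\leq a-\sum_{i\leq l}(\diam E_{i})^{d},
\]
and so $\cH^{d}(A_{m}\setminus G)\leq a-b$. Being Borel regular, $\cH^{d}$ is continuous along arbitrary increasing sequences of sets, whence $\cH^{d}(\bigcup A_{m}\setminus G)\leq a-b$. We conclude that $\hc(\bigcup A_{m})\leq a+\ve$.
\end{proof}

\begin{lemma}\label{l:baire}
Let $\Sigma$ be lower regular. If $F_{1},F_{2},\dots$ are closed and each $\Sigma\setminus F_{j}$ is full, then $A=\Sigma\setminus\bigcup F_{j}$ is full.
\end{lemma}

\begin{proof}
Let $W_{0}$ be open with compact closure and let $\ve>0$. Suppose an open set $W_{j-1}\subseteq W_{0}$ has been chosen. The open set $W_{j-1}\setminus F_{j}$ has the same content as $W_{j-1}$, and it is an increasing union of open sets whose closures it contains. By Lemma \ref{l:davies}, there is an open set $W_{j}$ with
\[
\overline{W_{j}}\subseteq W_{j-1}\setminus F_{j},\qquad\hc(W_{j})\geq\hc(W_{j-1})-2^{-j}\ve.
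\]
The set $K=\bigcap_{j\geq1}\overline{W_{j}}$ lies in $A\cap W_{0}$. By compactness, any open cover of $K$ covers some $W_{j}$. Content can be computed with open covers, so $\hc(K)\geq\hc(W_{0})-\ve$. Thus $\hc(A\cap W_{0})=\hc(W_{0})$.

Applying this to small open balls and using lower regularity, we get $\Theta(A,\xi)>0$ for every $\xi\in\Sigma$. Now use Lemma \ref{l:density}.
\end{proof}

\begin{lemma}\label{l:delete}
Let $\Sigma$ be lower regular. Suppose $N\subseteq\Sigma$ is covered up to an $\cH^{d}$-null set by compact sets $F_{1},F_{2},\ldots\subseteq\Sigma$ of finite $\cH^{d}$-measure, and $\cH^{d}(N\cap F_{j}^{*})=0$ for every $j$. Then $\Sigma\setminus N$ is full.
\end{lemma}

\begin{proof}
The Borel set $F_{j}\setminus F_{j}^{*}$ has finite measure, so it is the union of a null set and countably many compact sets $F_{j,k}$. For $\xi\in F_{j,k}$,
\[
\Theta(\Sigma\setminus F_{j,k},\xi)\geq\Theta(\Sigma\setminus F_{j},\xi)>0.
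\]
By Lemma \ref{l:density} each $\Sigma\setminus F_{j,k}$ is full, and by Lemma \ref{l:baire} so is $\Sigma\setminus\bigcup_{j,k}F_{j,k}$. This last set meets $N$ in a null set, and removing a null set does not affect any $\cH^{d}_{\delta}$.
\end{proof}

\section{Proof of Theorem I}

We use the same notion of tangent as \cite{Azz18}.

\begin{definition}\label{d:tangent}
The {\it contingent} of $\Sigma\subseteq\bR^{n}$ at $\xi\in\Sigma$ is the cone generated by all limits of $(\zeta_{k}-\xi)/|\zeta_{k}-\xi|$ with $\zeta_{k}\in\Sigma\setminus\{\xi\}$ and $\zeta_{k}\to\xi$. If it is a $d$-plane, $\Sigma$ has a {\it $d$-dimensional tangent} at $\xi$.
\end{definition}

Two classical facts will be needed. First, a Borel set in $\bR^{n}$ of $\sigma$-finite $\cH^{d}$-measure is the union of a null set and countably many compact sets of finite measure, each of which is either purely unrectifiable or contained in a $d$-dimensional $C^{1}$ submanifold (\cite[Theorem 15.6]{Mat95} and \cite[3.2.29]{Fed69}). We call this a {\it standard decomposition}. Second, by the Besicovitch--Federer theorem \cite[Theorem 18.1]{Mat95}, a compact purely unrectifiable set $F$ of finite measure has $|\pi_{V}F|=0$ for $\gamma$-almost every $V$.

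\begin{lemma}\label{l:tangent}
If $F\subseteq\Sigma$ is a compact subset of a $d$-dimensional $C^{1}$ submanifold $M$, then almost every point of $F\setminus\por F$ is in $T$.
\end{lemma}

\begin{proof}
Let $\xi\in F\setminus\por F$ be a density point of $F$ in $M$. Then $\dist(\zeta,F)=o(|\zeta-\xi|)$ as $\zeta\to\xi$, both for $\zeta\in\Sigma$ and for $\zeta\in M$. As $F\subseteq\Sigma\cap M$, the sets $\Sigma$, $F$, and $M$ have the same contingent at $\xi$, namely the tangent plane of $M$.
\end{proof}

\begin{lemma}\label{l:reduce}
Let $\Sigma\subseteq\bR^{n}$ be lower regular. Suppose that $\cH^{d}(F^{*})=0$ for every compact purely unrectifiable $F\subseteq\Sigma$ of finite measure; this is the case if \eqref{e:fav} holds. Then $\Sigma\setminus N$ is full for every $N\subseteq\Sigma\setminus T$ of $\sigma$-finite measure.
\end{lemma}

\begin{proof}
Take a standard decomposition $\{F_{j}\}$ of a $\sigma$-finite Borel subset of $\Sigma$ containing $N$. If $F_{j}$ is purely unrectifiable, then $F_{j}^{*}$ is null. Otherwise almost all of $F_{j}^{*}$ lies in $T$, by \eqref{e:star} and Lemma \ref{l:tangent}. In both cases $\cH^{d}(N\cap F_{j}^{*})=0$, so Lemma \ref{l:delete} applies.

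It remains to check the claim about \eqref{e:fav}. If $F$ is as in the statement and $B=\BS(\xi,r)$ is compact, then for almost every $V$,
\[
|\pi_{V}B|=|\pi_{V}(B\setminus F)|\leq\hc(B\setminus F).
\]
Hence the upper limit in \eqref{e:fav} vanishes on $F^{*}$.
\end{proof}

Given a basis $v_{1},\dots,v_{n}$ of $\bR^{n}$, not necessarily orthogonal, its {\it coordinate planes} are $V_{I}=\operatorname{span}\{v_{i}:i\in I\}$, where $I$ runs over the $d$-element subsets of $\{1,\dots,n\}$. The topological hypotheses enter only through the first of the next two lemmas. Both are proved at the end of the section.

\begin{lemma}\label{l:proj}
For each basis of $\bR^{n}$ and each $C\geq1$ there is $c>0$ with the following property. If $\BS(\xi,10r)$ is compact, and the linking or the width condition holds for the pair $(\xi,r)$ with constant $C$, then
\[
\sum_{I}|\pi_{V_{I}}\BS(\xi,10r)|\geq cr^{d}.
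\]
For orthonormal bases, $c$ depends only on $n$, $d$, and $C$.
\end{lemma}

\begin{lemma}\label{l:frame}
Every Borel set $\mathcal{A}\subseteq G(n,d)$ with $\gamma(\mathcal{A})>0$ contains all the coordinate planes of some basis.
\end{lemma}

\begin{proof}[Proof of (1) and (3)]
Average Lemma \ref{l:proj} over all orthonormal bases. For $\xi$ in a compact subset of $\Sigma$ and all small $r$, we obtain
\[
\hc(\BS(\xi,r))\geq\Fav(\BS(\xi,r))\geq c(n,d,C)r^{d}.
\]
So $\Sigma$ is lower regular and satisfies \eqref{e:fav}. Lemma \ref{l:reduce} gives (3), and (1) is the case $N=\Sigma\setminus T$.
\end{proof}

\begin{proof}[Proof of (2)]
Take a standard decomposition of $\Sigma$. Fix one of its pieces $F$ that lies in a $C^{1}$ submanifold $M$, and fix $t>0$. Let $G$ be the set of pairs $(\xi,V)\in F\times G(n,d)$ such that $\pi_{V}$ is injective on the tangent plane of $M$ at $\xi$ and
\begin{equation}\label{e:isolated}
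\BS(\xi,t)\cap(\xi+V^{\perp})=\{\xi\}.
\end{equation}
The first requirement is open. The pairs violating \eqref{e:isolated} form the projection of the $\sigma$-compact set
\[
\{(\xi,V,\zeta)\in F\times G(n,d)\times\Sigma:0<|\zeta-\xi|\leq t,\ \pi_{V}(\zeta-\xi)=0\}.
\]
Thus $G$ is Borel. Write $G^{V}=\{\xi:(\xi,V)\in G\}$, and let $G'$ be the set of $(\xi,V)\in G$ for which $\xi$ is a density point of $G^{V}$ in $M$. By the theorems of Fubini and Lebesgue, $G'$ is Borel and $G\setminus G'$ is null for $\cH^{d}|_{F}\times\gamma$.

We claim that for $(\xi,V)\in G'$,
\begin{equation}\label{e:small}
|\pi_{V}(\BS(\xi,r)\setminus F)|=o(r^{d})\quad\mbox{as }r\to0.
\end{equation}
Choose a neighborhood $M'\subseteq B(\xi,t/2)$ of $\xi$ in $M$ which $\pi_{V}$ maps diffeomorphically onto an open subset of $V$. Then $D=\pi_{V}(G^{V}\cap M')$ has density one at $\pi_{V}\xi$. If $\zeta\in\BS(\xi,t/2)\setminus F$ and $\xi'\in G^{V}\cap M'$, then $0<|\zeta-\xi'|\leq t$, so $\pi_{V}\zeta\neq\pi_{V}\xi'$ by \eqref{e:isolated}. For $r\leq t/2$, the set in \eqref{e:small} therefore lies in $(V\cap B(\pi_{V}\xi,r))\setminus D$. This proves the claim.

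Now let $\xi\in\por F$, and suppose that $\{V:(\xi,V)\in G'\}$ has positive measure. By Lemma \ref{l:frame}, \eqref{e:small} holds for all the coordinate planes $V_{I}$ of some basis. On the other hand, the points $\zeta_{k}$ in \eqref{e:holes} lie in a compact subset of $\Sigma$, so Lemma \ref{l:proj} gives, for large $k$,
\[
\sum_{I}|\pi_{V_{I}}(\BS(\xi,2r_{k})\setminus F)|\geq\sum_{I}|\pi_{V_{I}}\BS(\zeta_{k},\eta r_{k})|\geq c\Big(\frac{\eta r_{k}}{10}\Big)^{d}.
\]
This is a contradiction. By Fubini's theorem, $\cH^{d}(G^{V}\cap\por F)=0$ for almost every $V$, and so $\cH^{d}(G^{V}\setminus T)=0$ by Lemma \ref{l:tangent}.

Fix $V$ for which this holds for all such pieces $F$ and all $t=1/m$, and for which all the purely unrectifiable pieces have null projection. Almost every $V$ qualifies. A point of $\Sigma\setminus T$ that is isolated in its slice $\Sigma\cap\pi_{V}^{-1}(z)$ lies in the null set of the decomposition, in a purely unrectifiable piece, in the critical set of $\pi_{V}|_{M}$ for one of the manifolds $M$, or in one of the sets $G^{V}\setminus T$. All of these have null projection onto $V$; for the critical sets this is the area formula. This proves the first assertion of (2).

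Finally, a set of finite $\cH^{d}$-measure meets $\pi_{V}^{-1}(z)$ in a finite set for almost every $z$ \cite[Theorem 7.7]{Mat95}. So almost every slice of $\Sigma$ is countable. It is also locally compact, and by Baire's theorem its isolated points are dense in it.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:proj}]
We begin with the classical device of translating a grid. We claim that there is $a>0$, depending on the basis, such that if $K\subseteq\bR^{n}$ is compact and $\sum_{I}|\pi_{V_{I}}K|<as^{d}$, then
\begin{enumerate}[(i)]
\item $K$ misses the $(n-d)$-skeleton of an affine image of the cubical grid, with cells of diameter at most $s$;
\item there is a continuous $f:\bR^{n}\to\bR^{n}$ with $|f(x)-x|\leq s$ for all $x$, such that $f(K)$ lies in a compact polyhedron $Y$ of dimension $d-1$.
\end{enumerate}

Suppose first that the basis is orthonormal, and use it for coordinates. Take $a=n^{-d/2}$ and $\ell=s/\sqrt{n}$. If $z$ is uniformly distributed in $[0,\ell)^{n}$, the probability that $\pi_{V_{I}}(K-z)$ meets $\pi_{V_{I}}(\ell\bZ^{n})$ is at most $|\pi_{V_{I}}K|/\ell^{d}$. These probabilities sum to less than one. So after a translation, no point of $K$ has $d$ coordinates in $\ell\bZ$, which is (i).

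By compactness, there is $\beta\in(0,\ell/2)$ such that no point of $K$ has $d$ coordinates within $\beta$ of $\ell\bZ$. Let $h:\bR\to\bR$ be the continuous function that equals $(k+\frac12)\ell$ on $[k\ell+\beta,(k+1)\ell-\beta]$ for $k\in\bZ$ and is affine on the remaining intervals. Put $f(x)=(h(x_{1}),\dots,h(x_{n}))$. Then $|f(x)-x|\leq s$, and each point of $f(K)$ has at least $n-d+1$ coordinates in $\ell(\bZ+\frac12)$. This gives (ii).

For a general basis, let $\Lambda x=(x\cdot v_{1},\dots,x\cdot v_{n})$. The coordinates of $\Lambda x$ with indices in $I$ depend only on $\pi_{V_{I}}x$, so the corresponding projection of $\Lambda K$ has measure at most $\|\Lambda\|^{d}|\pi_{V_{I}}K|$. Apply the previous case to $\Lambda K$ and $s/\|\Lambda^{-1}\|$, and pull back by $\Lambda$. The claim follows with $a=(\sqrt{n}\|\Lambda\|\|\Lambda^{-1}\|)^{-d}$.

Now let $K=\BS(\xi,10r)$ and $s=r/(3C)$. We show that (i) and (ii) contradict the hypothesis, which proves the lemma with $c=a(3C)^{-d}$. The fibers of $f$ have diameter at most $2s<r/C$, so the width condition fails. Let $g:\bS^{n-d-1}\to B(\xi,r)$ be Lipschitz with image $S$, and suppose $\dist(S,\Sigma)\geq r/C$. We must show that both (a) and (b) fail.

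For (a), extend $g$ to a Lipschitz map $\tilde g$ from the closed unit ball of $\bR^{n-d}$ into $B(\xi,r)$. We push it into the $(n-d)$-skeleton by Federer--Fleming projections: for $k=n,n-1,\dots,n-d+1$ in turn, the image is compact and $\cH^{k}$-null, so it misses an interior point of each $k$-face, and we project radially from that point to the boundary of the face. Points stay in their closed cells, so the resulting map $g'$ satisfies $|g'-\tilde g|\leq s$. Its image lies in $B(\xi,2r)$ and in the skeleton, and hence misses $\Sigma$. As $s<r/C$, the linear homotopy from $g$ to $g'|_{\bS^{n-d-1}}$ also misses $\Sigma$. Thus $g$ is null-homotopic in $\bR^{n}\setminus\Sigma$.

For (b), take a continuous $\chi:\bR^{n}\to[0,1]$ equal to $1$ on $B(\xi,5r)$ and to $0$ outside $B(\xi,6r)$. Set $f_{t}(x)=x+t\chi(x)(f(x)-x)$. Then $f_{t}(\Sigma)$ misses $S$ for $0\leq t\leq1$, and $\Sigma'=f_{1}(\Sigma)$ satisfies $\Sigma'\cap B(\xi,4r)\subseteq Y$. The set
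\[
J=\{y+u(z-y):y\in Y,\ z\in S,\ u\in\bR\}
\]
is a locally Lipschitz image of $Y\times\bS^{n-d-1}\times\bR$, so it has dimension at most $n-1$. Pick $p\in B(\xi,r)\setminus J$. Since $Y\subseteq J$, the number $\rho=\min\{r,\dist(p,Y)\}$ is positive, and $\dist(p,\Sigma')\geq\rho$. For $\theta\in\bS^{n-1}$, let $\lambda(\theta)>0$ be such that $p+\lambda(\theta)\theta\in\partial B(\xi,10r)$. Define a continuous map by
\[
\psi(p+u\theta)=p+\min\{1,u/\rho\}\lambda(\theta)\theta\quad\mbox{for }0\leq u\leq\lambda(\theta),
\]
and $\psi=\mathrm{id}$ outside $B(\xi,10r)$.

Let $y\in\Sigma'\cap B(\xi,10r)$. The segment $[y,\psi(y)]$ runs radially away from $p$ and ends on $\partial B(\xi,10r)$. If $y\in B(\xi,4r)$, it misses $S$ because $y\in Y\setminus S$ and $p\notin J$. Otherwise it stays at distance more than $3r$ from $p$, so it misses $B(\xi,r)\supseteq S$. Thus $f_{t}$, followed by the linear homotopy from $f_{1}$ to $\psi\circ f_{1}$, is a homotopy of the kind excluded by (b).
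\end{proof}

\begin{proof}[Proof of Lemma \ref{l:frame}]
Almost every $d$-plane is the graph of a linear map $\bR^{d}\to\bR^{n-d}$, and in this chart $\gamma$ is equivalent to Lebesgue measure. Let $\Lambda_{0}$ be a density point of the set of maps whose graphs lie in $\mathcal{A}$. Put $u_{i}=(1,i,\dots,i^{d-1})$ for $1\leq i\leq n$, so that any $d$ of these vectors form a basis of $\bR^{d}$. Choose $y_{1},\dots,y_{n}$ independently and uniformly in $B(0,\rho)\subseteq\bR^{n-d}$, and let
\[
v_{i}=(u_{i},\Lambda_{0}u_{i}+y_{i}).
\]
Then $V_{I}$ is the graph of $\Lambda_{0}+\Lambda_{I}$, where $\Lambda_{I}u_{i}=y_{i}$ for $i\in I$. The map $(y_{i})_{i\in I}\mapsto\Lambda_{I}$ is a linear isomorphism. So $\Lambda_{I}$ is uniformly distributed in $\rho D_{I}$, for a fixed bounded neighborhood $D_{I}$ of zero. Hence the probability that all the $V_{I}$ lie in $\mathcal{A}$ tends to one as $\rho\to0$.

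Finally, $\det(v_{1},\dots,v_{n})$ is a polynomial in the $y_{i}$. It is nonzero when $y_{1}=\dots=y_{d}=0$ and $y_{d+1},\dots,y_{n}$ are linearly independent. So the $v_{i}$ form a basis almost surely.
\end{proof}

\section{Proof of Theorem II}

Assume \eqref{e:R}, and let $F\subseteq\Sigma$ be compact and purely unrectifiable with finite measure. Then $\cH^{d}(F\cap R)=0$, so
\[
\Theta(\Sigma\setminus F,\xi)\geq\Theta(R\setminus F,\xi)=\Theta(R,\xi)>0
\]
for almost every $\xi\in F$. Thus $F^{*}$ is null, and Lemma \ref{l:reduce} with $N=\Sigma\setminus T$ shows that $T$ is full. The same lemma covers the case \eqref{e:fav}. If $\Sigma$ is rectifiable, then \eqref{e:R} is vacuous.

Conversely, suppose $T$ is full. By the definition of a tangent, $T$ is a countable union of sets $E$ for which there are $V\in G(n,d)$ and $t>0$ such that $|\pi_{V}(\xi-\zeta)|\geq|\xi-\zeta|/2$ whenever $\xi,\zeta\in E$ and $|\xi-\zeta|<t$. Hence $T$ is rectifiable and $\cH^{d}(T\setminus R)=0$. It follows that $R$ is full, and lower regularity gives $\Theta(R,\xi)>0$ for every $\xi\in\Sigma$. This proves Theorem II. \qed

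\begin{remark}
Lower regularity cannot be omitted. The union of $[0,1]^{d}\times\{0\}$ and the finite sets $([0,1]^{d}\cap2^{-k}\bZ^{d})\times\{2^{-k}\}$, $k\geq1$, is compact and rectifiable with positive finite measure, and it has no tangent points.
\end{remark}

\begin{corollary}\label{c:pointwise}
Let $\Sigma\subseteq\bR^{n}$ have $\sigma$-finite $\cH^{d}$-measure. Suppose that at every $\xi\in\Sigma$ the linking or the width condition holds with constants $C$ and $r_{0}$ depending on $\xi$. Then $\cH^{d}(T\cap U)>0$ for every nonempty relatively open $U\subseteq\Sigma$.
\end{corollary}

\begin{proof}
Let $E_{m}$ be the set of $\xi\in U$ such that $\BS(\xi,1/m)$ is compact and $\Fav(\BS(\xi,r))\geq r^{d}/m$ for $0<r<1/m$. By Lemma \ref{l:proj}, these sets cover $U$. By Baire's theorem, some $E_{m}$ is dense in a nonempty relatively open $U'\subseteq U$. For $\xi$ in a compact subset of $U'$ and small $r$, the ball $\BS(\xi,r)$ lies in $U'$ and contains $\BS(\xi',r/2)$ for some $\xi'\in E_{m}$. So the locally compact set $U'$ is lower regular and satisfies \eqref{e:fav}. Apply Theorem II to $U'$, whose tangent points are also tangent points of $\Sigma$.
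\end{proof}

\section{Proof of Theorem III}

In a metric space, a set is rectifiable if it is covered up to a null set by countably many Lipschitz images of subsets of $\bR^{d}$. The {\it lower density} of $F$ at $\xi$ is $\liminf_{r\to0}r^{-d}\cH^{d}(F\cap\BS(\xi,r))$. We use the following results.

\begin{enumerate}[(A)]
\item (Liokumovich, Lishak, Nabutovsky, and Rotman \cite[Theorem 1.5]{LLNR22}.) There is $c_{d}>0$ such that $\hc(K)\geq c_{d}\,w(K)^{d}$ for every compact metric space $K$.

\item (Bate \cite[Theorem 1.2]{Bat20}.) There is $L=L(d)\geq1$ with the following property. Let $F$ be a compact purely unrectifiable metric space of finite $\cH^{d}$-measure, with positive lower density almost everywhere. For each $\ve>0$ there are $m$ and an $L$-Lipschitz map $\sigma:F\to\ell_{\infty}^{m}$ that changes distances by less than $\ve$ and has $\cH^{d}(\sigma(F))<\ve$.

\item (Kirchheim \cite[Lemma 4 and Theorem 2]{Kir94}.) A rectifiable Borel subset of $\Sigma$ is, up to a null set, a countable union of bi-Lipschitz images of compact subsets of $\bR^{d}$. If $\varphi:\bR^{d}\to\ell_{\infty}$ is Lipschitz, then for almost every $a$ there is a seminorm $\|\cdot\|_{a}$ such that
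\[
\|\varphi(y)-\varphi(z)\|_{\infty}=\|y-z\|_{a}+o(|y-a|+|z-a|).
\]

\item (\cite[2.10.19]{Fed69}.) If $F\subseteq E$ are Borel and $\cH^{d}(E)<\infty$, then $E$ and $F$ have the same lower density at almost every point of $F$.
\end{enumerate}

The next lemma takes the place of the Besicovitch--Federer theorem.

\begin{lemma}\label{l:metric}
Let $K$ be a compact metric space and let $F\subseteq K$ be as in {\rm (B)}. Then $\hc(K\setminus F)\geq c\,w(K)^{d}$, where $c>0$ depends only on $d$.
\end{lemma}

\begin{proof}
By (A), we may assume $F\neq\emptyset$. Take $\sigma$ from (B) and extend it coordinatewise to an $L$-Lipschitz map on $K$. Let $q:K\to K/F$ collapse $F$ to a point, where the quotient has the metric
\[
|q(x)-q(y)|=\min\{|x-y|,\ \dist(x,F)+\dist(y,F)\}.
\]
Put $\tau=(\sigma,q)$ and give the target the maximum metric. Then $\tau$ is $L$-Lipschitz and $\tau(F)$ is isometric to $\sigma(F)$. By (A),
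\begin{equation}\label{e:tau}
c_{d}\,w(\tau(K))^{d}\leq\hc(\tau(K))\leq\ve+L^{d}\hc(K\setminus F).
\end{equation}

Suppose $|\tau(x)-\tau(y)|\leq t$. Either $|x-y|\leq t$, or there are $x',y'\in F$ with $|x-x'|+|y-y'|\leq t$. In the second case $|\sigma(x')-\sigma(y')|\leq(L+1)t$, so $|x'-y'|\leq(L+1)t+\ve$. In both cases $|x-y|\leq(L+2)t+\ve$. Composing $\tau$ with maps from $\tau(K)$ to complexes, we get
\[
w(K)\leq(L+2)\,w(\tau(K))+\ve.
\]
Combine this with \eqref{e:tau} and let $\ve\to0$.
\end{proof}

We now prove Theorem III. By (A), $\Sigma$ is lower regular. Cover $N$ by countably many Borel sets of finite measure. Split each into its rectifiable and purely unrectifiable parts, and split the latter according to whether its lower density vanishes. By (C), (D), and inner regularity, $N$ is covered up to a null set by countably many compact sets $F$ of finite measure, each of one of the three types below. By Lemma \ref{l:delete}, it suffices to show that $\cH^{d}(N\cap F^{*})=0$ in each case.

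\smallskip
{\it Type 1: $F$ has lower density zero at each of its points.} We have
\[
\hc(\BS(\xi,r)\setminus F)\geq\hc(\BS(\xi,r))-\cH^{d}(F\cap\BS(\xi,r)),
\]
so lower regularity gives $F^{*}=\emptyset$.

\smallskip
{\it Type 2: $F$ is purely unrectifiable with positive lower density almost everywhere.} For $\xi\in F$ and small $r$, the ball $K=\BS(\xi,r)$ is compact, and $F\cap K$ satisfies the hypotheses of (B) by (D). Lemma \ref{l:metric} gives $\hc(K\setminus F)\geq c(r/C)^{d}$. Again $F^{*}=\emptyset$.

\smallskip
{\it Type 3: $F=\varphi(A)$, with $A\subseteq\bR^{d}$ compact and $\varphi$ bi-Lipschitz.} Embed $\Sigma$ isometrically in $\ell_{\infty}$ and extend $\varphi$ to a Lipschitz map $\bR^{d}\to\ell_{\infty}$. Almost every $\xi\in F^{*}$ equals $\varphi(a)$ for a density point $a$ of $A$ at which the expansion in (C) holds. At such a point $\dist(y,A)=o(|y-a|)$, and the lower Lipschitz bound on $A$ shows that $\|\cdot\|_{a}$ is a norm. So the blow-ups of $(A,\|\cdot\|_{a})$ at $a$ converge to $(\bR^{d},\|\cdot\|_{a})$.

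For each fixed $\lambda$, the map $\varphi$ distorts $\|\cdot\|_{a}$-distances in $A\cap B(a,\lambda r)$ by $o(r)$. Since $\varphi|_{A}$ is bi-Lipschitz, the blow-ups of $F$ at $\xi$ have the same limit. By \eqref{e:star}, every point of $\BS(\xi,\lambda r)$ is within $o(r)$ of $F$, so the blow-ups of $\Sigma$ have this limit too. Thus almost every point of $F^{*}$ is a metric tangent point, and $\cH^{d}(N\cap F^{*})=0$. This proves Theorem III. \qed

\begin{remark}\label{r:examples}
We verify the two examples of the width condition given in the introduction. Let $\xi\in\Sigma$ and $0<r<\frac12\diam\Sigma$.

If $\Sigma$ is a continuum, the component of $\xi$ in $\BS(\xi,r)$ contains a point at distance $r$ from $\xi$. A map to a $0$-dimensional complex is constant on this component, so $w(\BS(\xi,r))\geq r$ for $d=1$.

If $\varphi:\bS^{d}\to\Sigma$ is an $\eta$-quasisymmetric homeomorphism, let $D$ be the largest closed cap centered at $\varphi^{-1}(\xi)$ with $\varphi(D)\subseteq\BS(\xi,r)$. Then $\diam\varphi(D)\geq r$, and $w(D)\geq b\diam D$ for some $b=b(d)>0$ by Lebesgue's covering theorem. So any map from $\BS(\xi,r)$ to a $(d-1)$-complex identifies two points $\varphi(y)$ and $\varphi(z)$ with $y,z\in D$ and $|y-z|\geq b\diam D$. By \cite[Proposition 10.8]{Hei01},
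\[
|\varphi(y)-\varphi(z)|\geq\frac{\diam\varphi(D)}{2\eta(1/b)}\geq\frac{r}{2\eta(1/b)}.
\]
\end{remark}

\begin{thebibliography}{LLNR22}

\bibitem[AAM19]{AAM19} M. Akman, J. Azzam, and M. Mourgoglou, \emph{Absolute continuity of harmonic measure for domains with lower regular boundaries}, Adv. Math. \textbf{345} (2019); arXiv:1605.07291.

\bibitem[Azz18]{Azz18} J. Azzam, \emph{Tangents, rectifiability, and corkscrew domains}, Publ. Mat. \textbf{62} (2018), 161--176.

\bibitem[BKV26]{BKV26} M. Badger, J. Krandel, and V. Vellis, \emph{Tangents to Lipschitz and Sobolev images}, arXiv:2601.22473.

\bibitem[Bat20]{Bat20} D. Bate, \emph{Purely unrectifiable metric spaces and perturbations of Lipschitz functions}, Acta Math. \textbf{224} (2020), 1--65; arXiv:1712.07139.

\bibitem[CW14]{CW14} M. Cs\"ornyei and B. Wilson, \emph{Tangents of $\sigma$-finite curves and scaled oscillation}, arXiv:1411.7098.

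\bibitem[Dav88]{Dav88} G. David, \emph{Morceaux de graphes lipschitziens et int\'egrales singuli\`eres sur une surface}, Rev. Mat. Iberoamericana \textbf{4} (1988), 73--114.

\bibitem[DL18]{DL18} G. C. David and E. Le Donne, \emph{A note on topological dimension, Hausdorff measure, and rectifiability}, arXiv:1807.02664.

\bibitem[Dvs70]{Dvs70} R. O. Davies, \emph{Increasing sequences of sets and Hausdorff measure}, Proc. London Math. Soc. (3) \textbf{20} (1970), 222--236.

\bibitem[EB22]{EB22} S. Eriksson-Bique, \emph{A new Hausdorff content bound for limsup sets}, arXiv:2201.13412.

\bibitem[Fal94]{Fal94} K. J. Falconer, \emph{Sets with large intersection properties}, J. London Math. Soc. (2) \textbf{49} (1994), 267--280.

\bibitem[Fed69]{Fed69} H. Federer, \emph{Geometric measure theory}, Springer, 1969.

\bibitem[FTV23]{FTV23} I. Fleschler, X. Tolsa, and M. Villa, \emph{Carleson's $\varepsilon^{2}$ conjecture in higher dimensions}, arXiv:2310.12316.

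\bibitem[He24]{He24} Y. He, \emph{A unified approach to mass transference principle and large intersection property}, arXiv:2402.00513.

\bibitem[Hei01]{Hei01} J. Heinonen, \emph{Lectures on analysis on metric spaces}, Springer, 2001.

\bibitem[Kir94]{Kir94} B. Kirchheim, \emph{Rectifiable metric spaces: local structure and regularity of the Hausdorff measure}, Proc. Amer. Math. Soc. \textbf{121} (1994), 113--123.

\bibitem[LLNR22]{LLNR22} Y. Liokumovich, B. Lishak, A. Nabutovsky, and R. Rotman, \emph{Filling metric spaces}, Duke Math. J. \textbf{171} (2022); arXiv:1905.06522.

\bibitem[Mat95]{Mat95} P. Mattila, \emph{Geometry of sets and measures in Euclidean spaces}, Cambridge University Press, 1995.

\bibitem[Vil17]{Vil17} M. Villa, \emph{Tangent points of lower content $d$-regular sets and $\beta$ numbers}, arXiv:1712.02823.

\bibitem[Vil19]{Vil19} M. Villa, \emph{Higher dimensional Jordan curves}, arXiv:1908.10289.

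\end{thebibliography}

\end{document}
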